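\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\e}{\varepsilon}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\fix}{fix}
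\DeclareMathOperator{\str}{str}
\DeclareMathOperator*{\Av}{\mathbb{E}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Moments of torsion for abelian varieties of type I and II}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrulefill

\noindent\textbf{Abstract:} Let $A$ be an abelian variety over a number field $K$, and let $\gamma(A)$ be the optimal exponent in the bound $|A(L)_{\tors}|\ll[L:K]^{\gamma(A)+\e}$. Hindry and Ratazzi computed it for varieties of type I or II that are fully of Lefschetz type. We strengthen their bound, with the same exponent, to a bound for a moment of the $n$-torsion of the reductions of $A$ at the primes of $L$, uniformly in $L$ and $n$. We find the largest moment for which this is possible. For $A$ simple of type I, the result says that the number of \emph{all} Galois orbits on $A[n]$ over $L$, not only the number of fixed points, is $O(n^\e[L:K]^{\gamma(A)})$. It also gives both optimal exponents, in $n$ and in $[L:K]$, for the density of the primes of $L$ at which $n$ divides the order of the reduction. For an arbitrary abelian variety with connected monodromy we prove, unconditionally, the corresponding bound for an explicit positive moment.

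\hrulefill

\section{Introduction}

Let $A$ be an abelian variety of dimension $g\ge1$ over a number field $K$. The growth of the finite group $A(L)_{\tors}$, as $L$ runs through the finite extensions of $K$, is measured by the following invariant.

\begin{defi}
We write $\gamma(A)$ for the infimum of the $x>0$ such that $|A(L)_{\tors}|\ll[L:K]^x$ for all finite extensions $L/K$.
\end{defi}

Masser showed that $\gamma(A)\le g$. Suppose that $A$ is geometrically simple of type I or II, and that the centre $E$ of its geometric endomorphism algebra has degree $e$. Put $d=1$ in type I and $d=2$ in type II, and write $g=dhe$. One says that $A$ is \emph{fully of Lefschetz type} if it satisfies the Mumford--Tate conjecture and its Hodge group is the whole centraliser of the endomorphisms in the symplectic group. Under this hypothesis Hindry and Ratazzi \cite[Th.~1.6]{HR} proved that
\[
\gamma(A)=\frac{2dhe}{1+2eh^2+he}=\frac{2\dim A}{\dim\MT(A)}.
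\]
Cantoral-Farf\'an \cite{CF} treated type III. Le Fourn, Lombardo and Zywina \cite{LLZ} then computed $\gamma(A)$ whenever the Mumford--Tate conjecture holds for $A$. They also showed that, for geometrically simple $A$, the equality $\gamma(A)=2\dim A/\dim\MT(A)$ is equivalent to that conjecture.

These results count the torsion points fixed by the whole absolute Galois group $G_L$. We show that the same exponent controls the points fixed by a single, randomly chosen, element of $G_L$.

\begin{defi}
Let $n\ge1$ and $s>0$. As $\p$ runs through the primes of $L$ of good reduction, ordered by norm, let $M_L(n,s)$ be the mean value of $|A(\F_\p)[n]|^s$, and let $\delta_L(n)$ be the density of the $\p$ for which $n$ divides $|A(\F_\p)|$. We call $s$ \emph{admissible} over a finite extension $K'/K$ if, for every $\e>0$,
\begin{equation}\label{adm}
M_L(n,s)\ll_\e n^\e\,[L:K]^{s\gamma(A)}\qquad\text{for all finite $L/K'$ and all $n\ge1$.}
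\end{equation}
\end{defi}

Both quantities exist by Chebotarev's theorem, and
\begin{equation}\label{triv}
|A(L)[n]|^s\le M_L(n,s),\qquad n^s\delta_L(n)\le M_L(n,s).
\end{equation}
Taking $n=|A(L)_{\tors}|$, we see that (\ref{adm}) contains the bound $|A(L)_{\tors}|\ll_\e[L:K]^{\gamma(A)+\e}$, and that its exponent $s\gamma(A)$ cannot be lowered. By H\"older's inequality, (\ref{adm}) becomes stronger as $s$ grows.

\begin{theo}\label{main}
Let $A$ be geometrically simple of type I or II and fully of Lefschetz type. There is a finite extension $K'/K$ such that, for all finite $L/K'$ and all $n\ge1$,
\[
M_L(n,1/d)\ll_\e n^\e\,[L:K]^{\frac{2he}{1+2eh^2+he}}.
\]
Thus $1/d$ is admissible over $K'$. No larger number is admissible over any finite extension of $K$.
\end{theo}

The Lefschetz hypothesis is automatic in the cases listed in \cite[Cor.~1.8]{HR}, for instance when $h$ is odd or equal to $2$. By Burnside's lemma, $M_L(n,1)$ is the number of orbits of $G_L$ on $A[n]$. This number does not decrease when $L$ is replaced by $LK'$, so we obtain the following.

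\begin{cor}\label{cororb}
If moreover $A$ is of type I, then for every finite extension $L/K$ and every $n\ge1$ the number of orbits of $G_L$ on $A[n]$ is $O_\e\big(n^\e[L:K]^{\gamma(A)}\big)$.
\end{cor}

\begin{rem}
For example, the $n$-th division polynomial of an elliptic curve without complex multiplication has $O_\e(n^\e[L:K]^{1/2})$ irreducible factors over $L$. The factor $n^\e$ cannot be omitted, since points of different orders lie in different orbits. Over a fixed field, integral moments were studied by Chen and Kuan \cite{CK} and by Akbary and Wong \cite{AW}. Passing from $K$ to $L$ by the obvious inequality $M_L(n,s)\le[L:K]M_K(n,s)$ gives the exponent $1$ in $[L:K]$, whereas the exponent in Theorem \ref{main} is less than $2/(2h+1)$.
\end{rem}

The theorem extends to products. Let $A$ be geometrically isogenous to $\prod_{i=1}^rA_i^{n_i}$, where the $A_i$ are simple, pairwise non-isogenous, of type I or II and fully of Lefschetz type, with invariants $d_i,h_i,e_i$. Put
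\[
m_i=n_id_i,\qquad m=\max_i m_i,\qquad w_i=2h_ie_i,\qquad N_i=e_i(2h_i^2+h_i).
\]
By \cite[Th.~1.14]{HR}, $\gamma(A)$ is the maximum of $\sum_{i\in I}m_iw_i\big/\big(1+\sum_{i\in I}N_i\big)$ over the nonempty subsets $I$ of $\{1,\dots,r\}$.

\begin{theo}\label{product}
For such an $A$, there is a finite extension $K'/K$ with the following properties.
\begin{enumerate}
\item The number $1/m$ is admissible over $K'$. No larger number is admissible over any finite extension of $K$.
\item Let $a,b>0$. The estimate $\delta_L(n)\ll_\e[L:K]^b\,n^{-a+\e}$ holds for all $\e>0$, all finite $L/K'$ and all $n$ if and only if $a\le1/m$ and $b\ge a\gamma(A)$.
\end{enumerate}
\end{theo}

Our last result assumes neither the Mumford--Tate conjecture nor anything about the Albert type.

\begin{theo}\label{general}
Let $A/K$ be any abelian variety of dimension $g\ge1$ whose $\ell$-adic monodromy groups are connected. Then $\theta=\big(\binom{4g}{2g}\gamma(A)\big)^{-1}$ is admissible over $K$. In particular, for all finite $L/K$ and all $n$,
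\[
\delta_L(n)\ll_\e n^\e\left(\frac{[L:K]^{\gamma(A)}}{n}\right)^{\theta}.
\]
\end{theo}

\begin{rem}
Connectedness holds after a finite extension of $K$, and the hypothesis cannot be dropped. The Jacobian of $y^2=x^5+1$ over $\Q$ has $\gamma(A)=4/3$, and $|A(\F_p)|=(p+1)^2$ for $p\equiv-1\pmod5$. If $5\mid n$ and $L=\Q(\zeta_n)^+$, then $\delta_L(n^2)\ge1/2$ although $[L:\Q]<n$.

We do not claim that $\theta$ is optimal. Outside the setting of Theorem \ref{product} we do not determine the largest admissible exponent.
\end{rem}

\noindent\textbf{Plan.} Section \ref{sgroup} contains lemmas on groups, and Section \ref{srep} reduces the problem to one prime $\ell$. In Section \ref{slattice} we prove the analogue of Theorem \ref{product} for lattices in the Lie algebra. We prove it first over $\C$, using Berndtsson's complex Pr\'ekopa theorem \cite{Be}, and then transfer it to all primes by resolution of singularities. Section \ref{sorbit} passes from lattices to arbitrary subgroups, and Section \ref{sproof} proves Theorem \ref{product}, which contains Theorem \ref{main}. Theorem \ref{general} is proved in Section \ref{sgeneral}, independently of Sections \ref{slattice} to \ref{sproof}, by means of Kempf's theory of instability \cite{Ke}.

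The link between orbit counts and average sizes of kernels is developed by Rossmann \cite{Ro}. Reducing a stability inequality to its symmetric cases is a familiar idea in K\"ahler geometry, see \cite{DS}. Gressman \cite{Gr} uses invariant theory to prove related inequalities for convex sets.

\medskip

\noindent\textbf{Notation.} We write $(\Gamma:U)$ for an index, and $\mathbb E$ for the average over a compact group or a coset of one. If $u$ acts on a free $\Z_\ell$-module $T$, then $\fix_k(u)$ is its number of fixed points on $T/\ell^kT$. Implied constants may depend on $A/K$, on the fixed algebraic groups under discussion and on the exponents. They never depend on $L$, $n$, $k$ or the subgroups considered, and they depend on $\ell$ only when we say so.

\section{Group-theoretic lemmas}\label{sgroup}

\begin{lemma}\label{burnside}
Let $U$ be a group of permutations of a finite set, and let $v$ be a permutation normalising $U$. The average number of fixed points of the elements of $vU$ is the number of $U$-orbits preserved by $v$.
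\end{lemma}

\begin{proof}
The proportion of $u\in U$ with $vuP=P$ is $1/|UP|$ if $v$ preserves $UP$, and $0$ otherwise. Sum over $P$.
\end{proof}

Let $T$ be a free $\Z_\ell$-module of finite rank and $G\subset\GL(T\otimes\Q_\ell)$ an algebraic subgroup of dimension $N$. Put $\Gamma=G(\Q_\ell)\cap\GL(T)$ and $\g_\ell=\Lie G\cap\End T$, and let $\Gamma(\ell^j)$ be the principal congruence subgroup of level $\ell^j$. For $\ell^j>2$, the exponential is a bijection $\ell^j\g_\ell\to\Gamma(\ell^j)$ which respects normalised Haar measures. For $x\in\ell^j\g_\ell$, the maps $x$ and $e^x-1$ have the same kernel on $T/\ell^kT$.

\begin{lemma}\label{powerful}
There is an integer $c$, depending only on $N$, with the following property. If $U$ is an open subgroup of $\Gamma(\ell^2)$ and $\vv$ is the $\Z_\ell$-span of $\log U$, then $\exp(\ell^c\vv)\subset U\subset\exp\vv$.
\end{lemma}

\begin{proof}
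By Nakayama's lemma, $\vv$ has a basis $x_1,\dots,x_N$ contained in $\log U$. The operator $X=\Ad(e^{x_i})-1$ preserves $\vv$. Its characteristic polynomial is $t^N$ modulo $\ell$, so $X^N\vv\subset\ell\vv$. The $j$-th term of the series $\mathrm{ad}\,x_i=\log(1+X)$ therefore has valuation at least $\lfloor j/N\rfloor-\log_2j$ on $\vv$. Hence $[\vv,\vv]\subset\ell^{2-c}\vv$ for some $c=c(N)\ge2$, and $\ell^c\vv$ is a powerful Lie lattice. By \cite[Th.~9.8]{DDMS}, its exponential is a group, topologically generated by the elements $\exp(\ell^cx_i)$. These lie in $U$.
\end{proof}

The next lemma is used only in Section \ref{sgeneral}. It relies on Haussler's packing lemma \cite{Ha}: in a finite set, a family of subsets of VC-dimension at most $R$ whose pairwise symmetric differences have density at least $\eta$ has at most $(30/\eta)^R$ members. Its use to produce a large approximate stabiliser follows \cite[Lemmas 2.1 and 2.2]{AFZ}.

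\begin{lemma}\label{coset}
Let $\mathcal E$ be a $\Z_\ell$-algebra, free of rank $R$, let $U\subset\mathcal E^\times$ be a closed subgroup, and let $\lambda:\mathcal E\to\Z/\ell^j\Z$ be linear. If $Z=U\cap\ker\lambda$ has measure $\delta>0$ in $U$, then $Z$ contains a coset of an open subgroup of index at most $(30R^2/\delta)^R$.
\end{lemma}

\begin{proof}
The left translates of $Z$ come from a finite quotient of $U$, and each is the intersection of $U$ with a submodule of $\mathcal E$. Among any $R+1$ elements of $\mathcal E$, one is a $\Z_\ell$-linear combination of the others. So the family of translates has VC-dimension at most $R$.

Put $\eta=\delta/R^2$, and let $S$ be the symmetric set of $v\in U$ such that $vZ\triangle Z$ has measure less than $\eta$. Taking a maximal $\eta$-separated family of translates of $Z$, we see that at most $(30/\eta)^R$ translates of $S$ cover $U$. This bounds the index of the open subgroup $U'$ generated by $S$.

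Let $\cO$ be the $\Z_\ell$-span of $U'$. The algebra $\cO/\ell\cO$ has dimension at most $R$ and is generated by $S$, so it is spanned by words of length less than $R$ in $S$. By Nakayama's lemma, at most $R$ such words $v_i$ span $\cO$. The set $\bigcap_iv_i^{-1}Z$ has measure at least $\delta-R(R-1)\eta>0$. For $y$ in this set we have $\lambda(\cO y)=0$, so $Z$ contains $U'y=y(y^{-1}U'y)$.
\end{proof}

\section{The $\ell$-adic representations}\label{srep}

Let $G_\ell$ be the Zariski closure of the image of $G_K$ in $\GL(V_\ell(A))$. From now on the $G_\ell$ are assumed connected. Define $\Gamma_\ell$ and $\g_\ell$ as in Section \ref{sgroup}, with $T=T_\ell(A)$. We use the following known results.

\begin{prop}\label{known}
\begin{enumerate}
\item The group $G_\ell$ is reductive (Faltings) and contains the homotheties \cite{Bo}. Over $\overline\Q_\ell$, the irreducible constituents of $V_\ell(A)$ are minuscule \cite[Cor.~5.11]{Pi}: the weights of each form one Weyl orbit, and take the values $0,\pm1$ on coroots.
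\item For large $\ell$, the closure of $G_\ell$ in $\GL(T_\ell(A))$ is reductive. Over $\Z_\ell^{\rm un}$ it is conjugate to one of finitely many split reductive subgroups of $\GL_{2g,\Z}$ \cite[Prop.~2.5 and 2.10]{LLZ}.
\item The image of $G_K$ in $\Gamma_\ell$ has bounded index \cite[Th.~2.8]{LLZ}, and the $\ell$-adic representations become independent over a finite extension of $K$ \cite{Se}.
\end{enumerate}
\end{prop}

Let $n=\ell_1^{k_1}\cdots\ell_t^{k_t}$, and let $H$ be the image of $G_L$ in $\prod_j\Gamma_{\ell_j}$. By Proposition \ref{known}(3), its index is at most $C^t[L:K]$, with $C$ depending only on $A/K$. Chebotarev's theorem gives
\[
M_L(n,s)=\Av_{u\in H}\ \prod_j\fix_{k_j}(u_j)^s .
\]
Let $U_j$ be the $j$-th projection of the normal subgroup $\{u\in H:u_1=\dots=u_{j-1}=1\}$. The product of the indices $(\Gamma_{\ell_j}:U_j)$ is the index of $H$. Given $u_1,\dots,u_{j-1}$, the element $u_j$ is uniformly distributed in a coset of $U_j$ which normalises $U_j$. Averaging successively over $u_t,\dots,u_1$, and using $C^t\ll_{C,\e}n^\e$, we obtain the following reduction.

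\begin{prop}\label{local}
To prove that $s$ is admissible, it suffices to prove that for every $\e>0$
\begin{equation}\label{loc}
\Av_{u\in u_0U}\fix_k(u)^s\ll_\e\ell^{k\e}\,(\Gamma_\ell:U)^{s\gamma(A)}
\end{equation}
for all $\ell$ and $k$, all open subgroups $U\subset\Gamma_\ell$ and all $u_0\in\Gamma_\ell$ normalising $U$. At the primes $\ell$ with $A[\ell^2]\subset A(K)$, only the case $u_0=1$, $U\subset\Gamma_\ell(\ell^2)$ is needed.
\end{prop}

For the last assertion, put these primes first. The projection of $H$ to the corresponding factors is a closed subgroup of a product of pro-$\ell$ groups for distinct $\ell$, so it is the product of its projections.

\section{Lattices in the Lie algebra}\label{slattice}

Let $T_\Z$ be a free $\Z$-module of finite rank, and let $\g\subset\End(T_\Z\otimes\Q)$ be a Lie algebra of dimension $N$ such that
\[
\g_\C=\mathfrak z\oplus\bigoplus_{i=1}^r\mathfrak{sp}_{2h_i}(\C)^{e_i}\quad\text{acts in the natural way on}\quad T_\Z\otimes\C=\bigoplus_{i=1}^r\big((\C^{2h_i})^{e_i}\big)^{m_i}.
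\]
Here $\mathfrak z$ is either $0$ or the line of homotheties, and we put $z=\dim\mathfrak z$. With $m,w_i,N_i$ as in the introduction, set
\[
\gamma=\max_{I\neq\emptyset}\frac{\sum_{i\in I}m_iw_i}{z+\sum_{i\in I}N_i},\qquad\beta_i=\max\Big(0,\frac{m_iw_i}{\gamma}-N_i\Big).
\]
Taking $I=\{i:\beta_i>0\}$, and using $w_i/N_i\le2/3$, we find
\begin{equation}\label{beta}
m_iw_i\le\gamma(N_i+\beta_i),\qquad\sum_i\beta_i\le z,\qquad\gamma/m\le2/3 .
\end{equation}
Let $f(x)$ be the determinant of $x\in\g$ on $T_\Z\otimes\Q$. Put $\g_\Z=\g\cap\End T_\Z$ and $\g_\ell=\g_\Z\otimes\Z_\ell$.

\subsection{The complex inequality}

\begin{lemma}\label{elem}
Let $0<\sigma<1$ and let $\mathcal B\subset\mathfrak{sp}_{2h}(\C)$ be a ball. Uniformly in $\zeta\in\C$ and $t>0$,
\[
\int_{\mathcal B}|\det(\zeta+tx)|^{-2\sigma}dx\ll\max(|\zeta|,t)^{-4h\sigma}.
\]
\end{lemma}

\begin{proof}
By homogeneity we may take $t=1$. For large $|\zeta|$ the bound holds pointwise, so it is enough to bound the integral uniformly in $\zeta$. If $J$ is the matrix of the symplectic form, then $\det(\zeta+x)=\det(\zeta J+S)$, where $S=Jx$ runs through a bounded set of symmetric matrices. Enlarge this set to a polydisc. The determinant is an affine function of $S_{11}$ whose leading coefficient is the complementary principal minor. On a fixed disc, $\int|aw+b|^{-2\sigma}dw\ll|a|^{-2\sigma}$ uniformly in $b$. Integrating successively in $S_{11},S_{22},\dots$ gives the result.
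\end{proof}

The compact group $\mathcal K=\prod_i\big(\mathrm{USp}(2h_i)^{e_i}\rtimes\mathfrak S_{e_i}\big)$ acts on $\g_\C$ and preserves $f$. The nonzero summands among $\mathfrak z$ and the $\mathfrak{sp}_{2h_i}(\C)^{e_i}$ are irreducible and pairwise non-isomorphic under $\mathcal K$. Fix a $\mathcal K$-invariant Hermitian norm on $\g_\C$, with open unit ball $B$.

\begin{prop}\label{complex}
Let $0<s<1/m$. For all $a\in\GL(\g_\C)$ of operator norm at most $1$,
\[
Z(a):=\int_B|f(ay)|^{-2s}dy\ll|\det a|^{-2s\gamma}.
\]
\end{prop}

\begin{proof}
Suppose first that $a$ acts by a scalar $t_0\in(0,1]$ on $\mathfrak z$ and by $t_i\in(0,1]$ on the $i$-th summand. If $z=1$, Lemma \ref{elem} with $\sigma=sm_i$, followed by (\ref{beta}), gives
\[
Z(a)\ll\int\prod_i\max(t_0|\zeta|,t_i)^{-2sm_iw_i}d\zeta\ll\Big(t_0\prod_it_i^{N_i}\Big)^{-2s\gamma}\int|\zeta|^{-2s\gamma}d\zeta ,
\]
where $\zeta$ runs through a fixed disc. The last integral converges because $s\gamma<1$. If $z=0$, the same computation applies with no integral over $\zeta$. This proves the bound for such $a$. It also shows, by homogeneity, that $|f|^{-2s}$ is locally integrable. Hence $Z(a)=|\det a|^{-2}\int_{aB}|f|^{-2s}$ is finite and continuous in $a$.

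Consider the function
\[
\Phi(a)=-\log Z(a)-2s\gamma\log|\det a|
\]
on the symmetric space $\mathcal P=\GL(\g_\C)/\mathrm U(N)$. We must bound it below on the set $\|a\|\le1$. The geodesics of $\mathcal P$ are the curves $\tau\mapsto ae^{\tau X}$ with $X$ Hermitian and $\tau$ real. The function $\phi(\tau,y)=2s\log|f(ae^{\tau X}y)|$ is plurisubharmonic on $\C\times B$ and invariant under $y\mapsto e^{i\vartheta}y$. Berndtsson's theorem \cite[Th.~1.2]{Be} states that, for such a function, $-\log\int_Be^{-\phi(\tau,y)}dy$ is subharmonic in $\tau$. Here it depends only on $\mathrm{Re}\,\tau$, so it is convex. For the same reason $\log\|ae^{\tau X}\|$ is convex, and $\log|\det(ae^{\tau X})|$ is affine.

It follows that every set $\{a:\|a\|\le1,\ \Phi(a)\le c\}$ is closed and convex in $\mathcal P$. It is also stable under $\mathcal K$. Since $\mathcal P$ is complete, simply connected and of nonpositive curvature, this set, if nonempty, has a unique point nearest to the class of the identity. That point is fixed by $\mathcal K$, so by Schur's lemma it has the form treated at the start. Therefore $c$ is bounded below.
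\end{proof}

\subsection{Transfer to the $\ell$-adic case}

\begin{prop}\label{lattice}
Let $\e>0$. For all $\ell$, all $k\ge1$ and all submodules $\vv\subset\g_\ell$ of finite index,
\[
\Av_{x\in\vv}\big|\ker(x\mid T_\Z/\ell^kT_\Z)\big|^{1/m}\ll_\e\ell^{k\e}\,(\g_\ell:\vv)^{\gamma/m}.
\]
\end{prop}

\begin{proof}
Identify $\g_\Z$ with $\Z^N$. Fix $0<s<1/m$ and an integer $q$ with $s\gamma+N/q\le\gamma/m$. On the affine space $M_N\times(\mathbb A^N)^q$, of dimension $D$ say, consider
\[
\psi(a,y_1,\dots,y_q)=|\det a|^{qs\gamma}\prod_{j=1}^q|f(ay_j)|^{-s}.
\]
This makes sense over $\C$ and over every $\Q_\ell$. By Proposition \ref{complex} and homogeneity, $\psi^2$ is locally integrable over $\C$.

Take an embedded resolution over $\Q$ of the hypersurface $\det a\cdot\prod_jf(ay_j)=0$. For a component $Y$ of its total transform, let $b_Y$, $a_Y$ and $\nu_Y-1$ be the orders along $Y$ of $\det a$, of $\prod_jf(ay_j)$ and of the Jacobian. Integrability over $\C$ means that
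\[
c_Y:=\nu_Y+qs\gamma\,b_Y-s\,a_Y>0\quad\text{for all }Y.
\]
By change of variables, $\int_{\Z_\ell^D}\psi$ is then finite for every $\ell$. For almost all $\ell$ the resolution has good reduction, and we compute as in \cite{De}. The residue disc of an $\F_\ell$-point lying on exactly the components $Y_1,\dots,Y_j$ contributes $\ell^{-D}\prod_{i\le j}(\ell-1)/(\ell^{c_{Y_i}}-1)$, and there are $O(\ell^{D-j})$ such points. Hence $\int_{\Z_\ell^D}\psi$ is bounded independently of $\ell$.

The matrices $a$ with $a\Z_\ell^N=\vv$ form a set of measure at least $\frac14(\g_\ell:\vv)^{-N}$. Restricting the integral to this set and taking $q$-th roots, we get
\[
\Av_{x\in\vv}|f(x)|_\ell^{-s}\ll(\g_\ell:\vv)^{s\gamma+N/q}\le(\g_\ell:\vv)^{\gamma/m}.
\]
The kernel in the statement has order at most $|f(x)|_\ell^{-1}$ and at most $\ell^{k\,\mathrm{rank}\,T_\Z}$. It remains to choose $s$ with $(1/m-s)\,\mathrm{rank}\,T_\Z\le\e$.
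\end{proof}

\begin{cor}\label{deep}
There is a constant $c'=c'(N)$ such that, for every open subgroup $U$ of $\Gamma(\ell^2)=\exp(\ell^2\g_\ell)$,
\[
\Av_{u\in U}\fix_k(u)^{1/m}\ll_\e\ell^{c'+k\e}\,(\Gamma(\ell^2):U)^{\gamma/m}.
\]
\end{cor}

\begin{proof}
Take $\vv$ as in Lemma \ref{powerful}. Then $\log U$ has measure at least $\ell^{-cN}$ in $\vv$, and $(\g_\ell:\vv)\le\ell^{2N}(\Gamma(\ell^2):U)$. Apply Proposition \ref{lattice}.
\end{proof}

\section{Orbits of an arbitrary subgroup}\label{sorbit}

The loss $\ell^{c'}$ is not acceptable when $k$ is small, and we now remove it for a single simple factor. Let $E$ be a totally real field of degree $e$, and let $W=\cO_E^{2h}$, a $\Z$-module of rank $w=2he$. Let $\mathsf S=\Res_{\cO_E/\Z}\Sp_{2h}$, and let $\mathsf G$ be the group scheme of $\cO_E$-linear symplectic similitudes of $W$ with multiplier in $\mathbb G_m$. Both are smooth over $\Z$. Write $\mathcal N(U)$ for the number of orbits of a group $U$ on $W/\ell^kW$.

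\begin{prop}\label{orbits}
Let $\mathsf B$ be $\mathsf S$ or $\mathsf G$, of relative dimension $N$, and let $\kappa=w/N$. For all $\ell$, all $k\ge1$ and all subgroups $U\subset\mathsf B(\Z/\ell^k\Z)$,
\[
\mathcal N(U)\ll_\e\ell^{k\e}\,\big(\mathsf B(\Z/\ell^k\Z):U\big)^{\kappa}.
\]
\end{prop}

\begin{proof}
Section \ref{slattice} applies to the Lie algebra of $\mathsf B$, with $m=1$ and $\gamma=\kappa<1$. Passing to a subgroup does not decrease $\mathcal N$. So Lemma \ref{burnside} and Corollary \ref{deep}, applied to the intersection of $\Gamma(\ell^2)$ with the inverse image of $U$, give the bound with $\ell^{c'+k\e/2}$ in place of $\ell^{k\e}$. This settles the cases where $k\ge2c'/\e$ or $\ell$ is bounded.

We may therefore fix $k$, a subgroup $U_\ell\subset\mathsf B(\Z/\ell^k\Z)$ for each $\ell$, and a nonprincipal ultrafilter on the primes. It is enough to show that, along the ultrafilter,
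\begin{equation}\label{goal}
\lim\log_\ell\mathcal N(U_\ell)\le\kappa\big(kN-\lim\log_\ell|U_\ell|\big).
\end{equation}
Let $U_\ell^+$ be the subgroup generated by the elements of $\ell$-power order. It contains the kernel of reduction modulo $\ell$ on $U_\ell$. By \cite[Th.~C]{No}, $U_\ell/U_\ell^+$ has an abelian subgroup of bounded index. Replacing $U_\ell$ by the inverse image of that subgroup, we may assume that $U_\ell/U_\ell^+$ is abelian.

\smallskip
\noindent\emph{Step 1: counting in the ultraproduct.} Let $F$, $\cR$, $U$, $U^+$ be the ultraproducts of $\F_\ell$, $\Z/\ell^k\Z$, $U_\ell$, $U_\ell^+$. A set $X$ is \emph{internal} if it is an ultraproduct of finite sets $X_\ell$, and we then put $d(X)=\lim\log_\ell|X_\ell|$.

The field $F$ has characteristic $0$. By Cohen's structure theorem we may identify $\cR$ with $F[\varpi]/\varpi^k$, where $\varpi$ is the class of $\ell$. Then $\mathsf B(\cR)$ is the group of $F$-points of the algebraic group $\Res_{\cR/F}\mathsf B$, which acts linearly on $W\otimes\cR$. The embedding $F\subset\cR$ need not be internal. However, the congruence filtration of $\mathsf B(\cR)$ is internal, and so are the identifications of its graded pieces with $\mathsf B(F)$ and $\g_\Z\otimes F$. We use two consequences.
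\begin{itemize}
\item An $\cR$-submodule $M$ of a finite free $\cR$-module is finitely generated, hence internal, and $d(M)=\dim_FM$.
\item If an internal group $C$ has finite index in $\mathbf C(F)$, for an algebraic $F$-subgroup $\mathbf C$ of $\Res_{\cR/F}\mathsf B$, then $d(C)=\dim\mathbf C$.
\end{itemize}
For the second, note that a surjection of algebraic groups with unipotent kernel is surjective on $F$-points. So each graded piece of $C$ has finite index in the $F$-points of the corresponding graded piece of $\mathbf C$, and the Lang--Weil estimate applies to these.

\smallskip
\noindent\emph{Step 2: the group $U^+$.} We follow Nori \cite{No} and Hrushovski--Pillay \cite{HP}. The unipotent elements of $U$ are the classes of sequences of elements of $\ell$-power order. Let $\mathcal X$ be the set of their logarithms. For large $\ell$, such elements satisfy $u_\ell^j=\exp(j\log u_\ell)$ for all $j\in\Z$, the series being finite. Hence $\cR\mathcal X=\mathcal X$.

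Let $\bH$ be the connected $F$-group generated by the one-parameter groups $t\mapsto\exp(tx)$, for $x\in\mathcal X$. It is normalised by $U$. Its Lie algebra $\hh$ is generated by $\mathcal X$, so it is an $\cR$-module. Some finite product of these one-parameter groups gives a dominant map $\mathbb A^j\to\bH$. Over large finite fields, the image of the rational points under such a map has density bounded below. It therefore generates a subgroup of bounded index in a bounded number of steps. By \L o\'s's theorem the same holds over $F$.

Consequently the group generated by $\exp\mathcal X$ has finite index in $\bH(F)$ and is generated in finitely many steps. It is therefore equal to $U^+$. Step 1, applied to $U^+$ and to the stabiliser in $U^+$ of a vector $P\in W\otimes\cR$, gives
\begin{equation}\label{plus}
d(U^+)=\dim\hh,\qquad d(U^+P)=\dim\hh P .
\end{equation}

\smallskip
\noindent\emph{Step 3: the toric part.} Let $\bU$ be the Zariski closure of $U$. The quotient $\bU/\bH$ is commutative, so it is the product of a group $\bT$ of multiplicative type and a unipotent group. The projection $\pi:\bU\to\bT$ factors through reduction modulo $\varpi$, which we denote by a bar. Hence $\pi|_U$ is internal.

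We claim that $U^+$ has finite index in $U\cap\ker\pi$. Every $u\in U$ is a product $u'u''$, with $u''\in U^+$ and $u'_\ell$ of order prime to $\ell$. Then $\bar u'$ is semisimple. If $\pi(u)=1$, the image of $\bar u'$ in $\bar\bU/\bar\bH$ is both semisimple and unipotent, so $\bar u\in\bar\bH(F)$. The claim follows, because $\bar U^+$ has finite index in $\bar\bH(F)$ and $U^+$ contains the kernel of reduction on $U$. So for every $F$-subtorus $\bS\subset\bT$, the internal group $U_\bS=U\cap\pi^{-1}(\bS)$ satisfies
\[
d(U_\bS)\le\dim\hh+\dim\bS .
\]
Let $\bH_\bS\subset\bU$ be the inverse image of the subgroup $\bS\times\{1\}$ of $\bU/\bH$, and let $\vv_\bS$ be the $\cR$-span of its Lie algebra. With $j_\bS=d(U)-d(U_\bS)\ge0$, we have
\begin{equation}\label{size}
d(\vv_\bS)\ge\dim\hh+\dim\bS\ge d(U)-j_\bS .
\end{equation}

\smallskip
\noindent\emph{Step 4: the orbits.} Given $P$, let $\mathbf M_P$ be a maximal torus of the stabiliser $\bU_P$, and put $\bS=\pi(\mathbf M_P)=\pi(\bU_P)^\circ$. Only finitely many tori $\bS$ arise. Indeed, over $\bar F$ the torus $\mathbf M_P$ is conjugate into a fixed maximal torus of $\bU$. By maximality, this conjugate is the identity component of the common kernel of some weights of $W\otimes\cR$, and conjugation does not change the image under $\pi$.

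Since $\bH_\bS=\bH\mathbf M_P$ and $\hh P$ is an $\cR$-module, we have $\vv_\bS P=\hh P$. Moreover $U_P\cap U_\bS$ has finite index in $U_P$, and $U^+\subset U_\bS$. So (\ref{plus}) gives
\[
d(UP)=j_\bS+d(U_\bS P)\ge j_\bS+d(\vv_\bS P).
\]
Write $\vv_\bS$ as an ultraproduct of submodules $\vv_{\bS,\ell}\subset\g_\ell/\ell^k\g_\ell$, and let $\eta>0$. By \L o\'s's theorem, for almost all $\ell$ in the sense of the ultrafilter, every $P\in W/\ell^kW$ satisfies $|U_\ell P|\ge\ell^{j_\bS-\eta}|\vv_{\bS,\ell}P|$ for one of our finitely many $\bS$. Hence
\[
\mathcal N(U_\ell)=\sum_P\frac1{|U_\ell P|}\le\sum_\bS\ell^{\eta-j_\bS}\sum_P\frac1{|\vv_{\bS,\ell}P|}=\sum_\bS\ell^{\eta-j_\bS}\Av_{x\in\vv_{\bS,\ell}}|\ker x| .
\]
Apply Proposition \ref{lattice} and (\ref{size}), and let $\eta$ and the $\e$ of that proposition tend to $0$. The left side of (\ref{goal}) is then at most the maximum over $\bS$ of $-j_\bS+\kappa\big(kN-d(U)+j_\bS\big)$. Since $\kappa<1$, this proves (\ref{goal}).
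\end{proof}

\section{Proof of the main theorem}\label{sproof}

We prove Theorem \ref{product}. An isogeny changes $|A(\F_\p)[n]|$ by a bounded factor and leaves $|A(\F_\p)|$ unchanged. After a finite extension of $K$ we may thus assume that $A=\prod A_i^{n_i}$ and that the $G_\ell$ are connected.

By \cite[Th.~10.10]{HR}, $G_\ell=\MT(A)_{\Q_\ell}$, and Section \ref{slattice} applies to $\g=\Lie\MT(A)$ acting on $T_\Z=H_1(A(\C),\Z)$, with $z=1$ and $\gamma=\gamma(A)$. Let $W_i,\mathsf S_i,\mathsf G_i$ be the objects of Section \ref{sorbit} attached to $A_i$. By \cite[Prop.~3.5 and 5.2]{HR}, there is a finite set of primes $\Sigma$, containing $2$, outside which
\[
T_\ell(A)\simeq\bigoplus_i(W_i\otimes\Z_\ell)^{m_i},\qquad\Gamma_\ell=\Big\{(u_i)\in\prod_i\mathsf G_i(\Z_\ell):\text{the $u_i$ have the same multiplier}\Big\}.
\]
Enlarge $K$ once more, so that $A[\ell^2]\subset A(K)$ for $\ell\in\Sigma$. The resulting field is the $K'$ of the theorem. We check (\ref{loc}) for $s=1/m$.

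\subsection{The primes outside $\Sigma$}

We may work modulo $\ell^k$, since this does not increase the index of $U$. Let $\nu$ be the common multiplier, with values in the cyclic group $C=(\Z/\ell^k\Z)^\times$. Let $U_i$ be the $i$-th projection of $\{u\in U:\nu(u)=1,\ u_1=\dots=u_{i-1}=1\}$. Put
\[
D_0=(C:\nu(U)),\qquad D_i=(\mathsf S_i(\Z/\ell^k\Z):U_i),
\]
so that the index of $U$ is $D_0D_1\cdots D_r$.

Fix a value $c$ of $\nu$ on $u_0U$, and put $\iota(c)=(C:\langle c\rangle)$. Given also $u_1,\dots,u_{i-1}$, the component $u_i$ is uniformly distributed in a coset $vU_i$, where $v$ has multiplier $c$ and normalises $U_i$. Let $X_i$ be the average number of fixed points of this coset on $W_i/\ell^kW_i$. By Lemma \ref{burnside}, $X_i$ is at most $\mathcal N(U_i)$ and at most $\mathcal N(\langle v\rangle U_i)$. The group $\langle v\rangle U_i$ has index at most $\iota(c)D_i$ in $\mathsf G_i(\Z/\ell^k\Z)$. So the two cases of Proposition \ref{orbits} give
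\[
X_i\ll\ell^{k\e}\min\Big(D_i^{\frac{w_i}{N_i}},\ \big(\iota(c)D_i\big)^{\frac{w_i}{N_i+1}}\Big)\le\ell^{k\e}\big(\iota(c)^{\beta_i}D_i\big)^{\frac{w_i}{N_i+\beta_i}} .
\]
The last expression is the geometric mean of the two bounds, with weight $\beta_i(N_i+1)/(N_i+\beta_i)\in[0,1]$ on the second.

By Jensen's inequality and (\ref{beta}), the conditional average of the $(m_i/m)$-th power of the number of fixed points of $u_i$ is $O\big(\ell^{k\e}(\iota(c)^{\beta_i}D_i)^{\gamma/m}\big)$. Average successively over $u_r,\dots,u_1$, and use $\sum\beta_i\le1$. We find
\[
\Av_{u\in u_0U}\fix_k(u)^{1/m}\ll\ell^{rk\e}(D_1\cdots D_r)^{\gamma/m}\Av_{c\in\nu(u_0U)}\iota(c)^{\gamma/m}.
\]
The average of $\iota$ over $C$ is $\sum_{j\mid\,|C|}\varphi(j)/j\ll\ell^{k\e}$. Its average over the coset $\nu(u_0U)$ is therefore $O(\ell^{k\e}D_0)$. Since $\gamma/m<1$, Jensen's inequality now gives (\ref{loc}).

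\subsection{The exceptional primes}

For $\ell\in\Sigma$, Proposition \ref{local} requires only the case $u_0=1$, $U\subset\Gamma_\ell(\ell^2)$. This is Corollary \ref{deep}, in which the factor $\ell^{c'}$ is now bounded. So $1/m$ is admissible over $K'$.

\subsection{Optimality}

Fix any finite extension $L/K'$ and an index $i$ with $m_i=m$. Let $\ell\notin\Sigma$ split completely in the centre of $\End(A_i)\otimes\Q$. Then $A[\ell]$ contains $m$ copies of a module $\F_\ell^{2h_i}$, on which $G_L$ acts through a subgroup $H$ of bounded index in $\GSp_{2h_i}(\F_\ell)$.

Let $X(u)$ be the number of nonzero vectors fixed by $u\in H$. By Burnside's lemma, $\mathbb EX\ge1$, and $\mathbb EX^2$ is the number of orbits of $H$ on pairs of nonzero vectors. This number is $O(\ell)$ by Witt's theorem. By the Cauchy--Schwarz inequality, $X>0$ with probability $\gg1/\ell$. Hence, with constants depending on $L$,
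\[
M_L(\ell,s)\gg\ell^{ms-1},\qquad\delta_L(\ell^m)\gg\ell^{-1}.
\]
The first bound completes the proof of (1). The second shows that $a\le1/m$ is necessary in (2). The condition $b\ge a\gamma(A)$ is necessary because $\delta_L(n)=1$ for $n=|A(L)_{\tors}|$. Conversely, every $a\le1/m$ is admissible by H\"older's inequality, and (\ref{triv}) gives $\delta_L(n)\ll_\e[L:K]^{a\gamma(A)}n^{-a+\e}$. \hfill$\Box$

\section{The case of an arbitrary abelian variety}\label{sgeneral}

For a vector space $V$, let $\Lambda$ be the representation of $\GL(V)$ on the exterior algebra of $V$, and $d\Lambda$ its derivative. Let $\str$ be the alternating sum of the traces on the $\bigwedge^iV$. Then $\det(1-u)=\str\Lambda(u)$. For $0\le j\le\dim V$ put
\[
\tau_u(x_1,\dots,x_j)=\str\big(\Lambda(u)\,d\Lambda(x_1)\cdots d\Lambda(x_j)\big).
\]
Let $G\subset\GL(V)$ be a connected reductive group containing the homotheties. Define $\gamma_G$ as the maximum of $\dim V'/\dim(G|_{V'})$ over the nonzero $G$-stable subspaces $V'$ over an algebraic closure, where $G|_{V'}$ is the image of $G$ in $\GL(V')$. The following is a form of the easy inequality in \cite{LLZ}.

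\begin{lemma}\label{lower}
For every $\ell$ we have $\gamma_{G_\ell}\le\gamma(A)$.
\end{lemma}

\begin{proof}
The function $V'\mapsto\dim(G_\ell|_{V'})$ is submodular, as one sees by considering annihilators in the Lie algebra. So the sum of two subspaces attaining the maximum also attains it. The largest such subspace $V'$ is therefore defined over $\Q_\ell$. The image of $V'\cap T_\ell(A)$ in $A[\ell^k]$ has $\ell^{k\dim V'}$ points, and they generate a field of degree $O_\ell(\ell^{k\dim(G_\ell|_{V'})})$. Let $k$ tend to infinity.
\end{proof}

\subsection{A semistability statement}

\begin{prop}\label{semistable}
Let $G\subset\GL_{2g,\Q}$ be connected and reductive, containing the homotheties, with minuscule constituents on the standard module $V$. Fix a basis of $\g=\Lie G$, and write $\det x$ for the determinant of another basis $x$ with respect to it. For every prime $\ell$ and $B\ge1$ there is a constant $C(\ell,B)$, with $C(\ell,1)=1$ for almost all $\ell$, such that the following holds.

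Let $u\in G(\overline\Q_\ell)$, and let $x=(x_1,\dots,x_N)$ be a basis of $\g\otimes\overline\Q_\ell$. Suppose that the entries of $u^{\pm1}$, the entries of the $x_i$ and the structure constants of $x$ have absolute value at most $B$. Then
\[
|\det x|^{\gamma_G}\le C(\ell,B)\max_{0\le j\le2g}\ \max_{i_1,\dots,i_j}|\tau_u(x_{i_1},\dots,x_{i_j})| .
\]
\end{prop}

\begin{proof}
Write $\gamma_G=a/b$ with positive integers $a,b$, and view $\tau_u$ as an element of $\mathcal T=\bigoplus_{j\le2g}(\g^*)^{\otimes j}$. Consider the representations of $\GL(\g)$
\[
X=\mathcal T^{\otimes b}\otimes\big(\textstyle\bigwedge^N\g\big)^{\otimes a},\qquad Y=\Hom(\g,\End V)\oplus\Hom\big(\textstyle\bigwedge^2\g,\g\big),
\]
where $\GL(\g)$ acts trivially on $\End V$. Let $\omega$ be the exterior product of the fixed basis, and put
\[
p(u)=\big(\tau_u^{\otimes b}\otimes\omega^{\otimes a},\ \text{inclusion},\ \text{bracket}\big)\in X\oplus Y .
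\]

\noindent\emph{Claim: for $u\in G(\C)$, the closure of the orbit of $p(u)$ does not meet $0\oplus Y$.}

\smallskip
Assume the claim. Invariants separate disjoint closed invariant sets. So the Nullstellensatz gives an identity $\sum_iQ_i(u)P_i(p(u))=1$, where $Q_i\in\Q[G]$ and the $P_i$ are rational invariant polynomials vanishing on $0\oplus Y$. By invariance we may evaluate the $P_i$ on the coordinates of $p(u)$ in the basis $x$. The $Y$-coordinates are at most $B$ in absolute value. Hence the largest $X$-coordinate is bounded below in terms of $\ell$ and $B$. It is at least $1$ if $B=1$ and the coefficients of the $P_i$ and $Q_i$ are $\ell$-integral. This largest coordinate is $\max|\tau_u(x_{i_1},\dots,x_{i_j})|^b\,|\det x|^{-a}$, which proves the proposition.

\smallskip
\noindent\emph{Step 1: a destabilising filtration.} For $h\in G(\C)$, let $\theta_h$ be the automorphism of $X\oplus Y$ induced by conjugation by $h$ on $\End V$. It commutes with $\GL(\g)$ and preserves $0\oplus Y$, and
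\[
p(huh^{-1})=\theta_h\big(\Ad(h)\,p(u)\big).
\]
So the set of counterexamples to the claim is stable under conjugation. It is also closed, being defined by the vanishing of invariants. If it is nonempty, it therefore contains a semisimple element $u$.

Choose a maximal torus containing $u$, with Lie algebra $\ft$, and let $m_\chi$ be the multiplicity of the weight $\chi$ in $V$. No weight is zero, because $G$ contains the homotheties. For $y\in\ft$, the term of lowest degree in $\det(1-ue^y)$ gives
\begin{equation}\label{lowest}
\tau_u(y,\dots,y)=c\prod_{\chi(u)=1}d\chi(y)^{m_\chi},\qquad c\ne0,
\end{equation}
with $\dim V^u$ arguments on the left. In particular $p(u)\notin0\oplus Y$.

By Kempf's theorem \cite[Th.~3.4 and Cor.~3.5]{Ke}, there is a canonical class of one-parameter subgroups of $\GL(\g)$ which drive $p(u)$ into $0\oplus Y$, and they all define the same filtration of $\g$. Being canonical, this filtration is stable under the centraliser of $u$. Explicitly, there are a basis $(e_i)$ of $\g_\C$ and integers $c_i$ such that, as $t\to0$, the coordinates of $p(u)$ in the basis $(t^{c_i}e_i)$ converge and the $X$-coordinates tend to $0$. The filtration is $F_c=\langle e_i:c_i\le c\rangle$. Put $\deg y=\min\{c:y\in F_c\}$ and $\Delta=\sum c_i$. Then all $c_i\ge0$, and
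\begin{equation}\label{destab}
[F_c,F_{c'}]\subset F_{c+c'},\qquad\tau_u(y_1,\dots,y_j)\ne0\ \Longrightarrow\ \sum_i\deg y_i>\gamma_G\Delta .
\end{equation}
For $\chi(u)=1$, let $b_\chi$ be the least $c$ such that $d\chi$ is nonzero on $\ft\cap F_c$. Put $b_\chi=0$ for the other weights. In a basis of $\ft$ adapted to the filtration, the polynomial (\ref{lowest}) has a monomial of weighted degree $\sum m_\chi b_\chi$. So (\ref{destab}) gives
\begin{equation}\label{big}
\sum_\chi m_\chi b_\chi>\gamma_G\Delta .
\end{equation}

\smallskip
\noindent\emph{Step 2: a lower bound for $\Delta$.} The filtration is stable under the maximal torus. Writing $c_\alpha$ for the degree of the root space of $\alpha$, we get
\[
\Delta=\sum_{c\ge0}\dim\ft/(\ft\cap F_c)+\sum_{\alpha>0}(c_\alpha+c_{-\alpha}).
\]
The weights with $b_\chi>c$ vanish on $\ft\cap F_c$. So the first sum is at least $\sum_{\chi\in J}b_\chi$ for every linearly independent set $J$ of weights.

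Let $h_\alpha\in\ft$ be the coroot of $\alpha$, and let $\chi$ be a weight with $d\chi(h_\alpha)=1$. Then $\chi-\alpha$ is a weight, and both $b_\chi$ and $b_{\chi-\alpha}$ are at most $\deg h_\alpha$. We claim that
\[
b_\chi+b_{\chi-\alpha}\le c_\alpha+c_{-\alpha}.
\]
If $\alpha(u)\ne1$, one of the two terms on the left is zero, and $\deg h_\alpha\le c_\alpha+c_{-\alpha}$ by (\ref{destab}). If $\alpha(u)=1$, the root groups of $\pm\alpha$ centralise $u$ and so preserve the filtration, whence $\deg h_\alpha\le\min(c_\alpha,c_{-\alpha})$. The claim holds in both cases, and therefore
\[
\Delta\ge\Theta(b):=\max_{J\ \mathrm{independent}}\sum_{\chi\in J}b_\chi+\sum_{\alpha>0}\ \max_{d\chi(h_\alpha)=1}(b_\chi+b_{\chi-\alpha}).
\]

\smallskip
\noindent\emph{Step 3: averaging.} The function $\Theta$ is convex and invariant under the Weyl group. So $\Theta(b)\ge\Theta(\bar b)$, where $\bar b$ is the Weyl average of the family $(b_\chi)$. For real $t\ge0$, let $V_t$ be the sum of the weight spaces with $\bar b_\chi>t$. It is $G$-stable, because the constituents of $V$ are minuscule. The dimension of $G|_{V_t}$ is the rank of the set of weights of $V_t$, plus twice the number of positive roots $\alpha$ such that $h_\alpha$ acts nontrivially on $V_t$. Choosing $J$ greedily, by decreasing values of $\bar b_\chi$, we obtain
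\[
\Delta\ge\Theta(\bar b)=\int_0^\infty\dim(G|_{V_t})\,dt\ge\frac1{\gamma_G}\int_0^\infty\dim V_t\,dt=\frac1{\gamma_G}\sum_\chi m_\chi b_\chi .
\]
This contradicts (\ref{big}) and proves the claim.
\end{proof}

\subsection{Divisibility on a coset}

\begin{prop}\label{divis}
Let $U$ be an open subgroup of $\Gamma_\ell$, and let $u_0\in\Gamma_\ell$. If $\ell^j$ divides $\det(1-u)$ for all $u\in u_0U$, then $\ell^j\ll(\Gamma_\ell:U)^{\gamma(A)}$.
\end{prop}

\begin{proof}
Let $\cO$ be the $\Z_\ell$-algebra spanned by $\Lambda(U)$, and put $\uu=\{x\in\Lie G_\ell:d\Lambda(x)\in\cO\}$. This is a Lie subalgebra of $\g_\ell$. We first show, in the spirit of \cite{Oe}, that
\begin{equation}\label{envelope}
(\g_\ell:\uu)\ll(\Gamma_\ell:U).
\end{equation}
Put $q=\ell$ for odd $\ell$, and $q=4$ for $\ell=2$. Let $U_1$ be the kernel of $U\to(\cO/q\cO)^\times$. Then $\log U_1\subset q\uu$, so
\[
(\g_\ell:\uu)\le(\Gamma_\ell(q):U_1)=(\Gamma_\ell:U)\,\frac{(U:U_1)}{(\Gamma_\ell:\Gamma_\ell(q))}.
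\]
For fixed $\ell$ the last fraction is bounded, since $\cO$ has bounded rank. For large $\ell$ its denominator is at least $(\ell-1)^N$, where $N=\dim G_\ell$, by Proposition \ref{known}(2).

To bound the numerator, note that $U$ is Zariski dense in $G_\ell$. So $\Lambda(G_\ell)$ lies in the generic fibre of the affine space over $\Z_\ell$ attached to the module $\cO$. Its degree is bounded, by Proposition \ref{known}(2). By flatness of its projective closure, its reduction has dimension at most $N$ and bounded degree. This reduction contains the image of $U$ in $\cO/\ell\cO$. Hence $(U:U_1)\ll\ell^N$, and (\ref{envelope}) follows.

By hypothesis $\str(\Lambda(u_0)\cO)\subset\ell^j\Z_\ell$. So $\ell^j$ divides all values of $\tau_{u_0}$ on elements of $\uu$. Apply Proposition \ref{semistable} to a basis of $\uu$. For large $\ell$, use the finitely many groups of Proposition \ref{known}(2), with $B=1$. For each remaining $\ell$, conjugate $G_\ell$ over $\overline\Q_\ell$ to a split group defined over $\Q$, which affects only $B$ and the constant. We get $\ell^j\ll(\g_\ell:\uu)^{\gamma_{G_\ell}}$. Now use (\ref{envelope}) and Lemma \ref{lower}.
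\end{proof}

\subsection{Proof of Theorem \ref{general}}

We check (\ref{loc}) for $s=\theta$. Let $\delta_j$ be the proportion of $u\in u_0U$ such that $\ell^j$ divides $\det(1-u)$, and suppose that $\delta_j>0$. The algebra $\mathcal E=\bigoplus_i\End\big(\bigwedge^iT_\ell(A)\big)$ has rank $R=\binom{4g}{2g}$. Apply Lemma \ref{coset} to $\Lambda(U)\subset\mathcal E^\times$ and to the linear form $\lambda(a)=\str(\Lambda(u_0)a)\bmod\ell^j$. It shows that $\ell^j$ divides $\det(1-u)$ on a whole coset of a subgroup of index $O(\delta_j^{-R})$ in $U$. By Proposition \ref{divis},
\[
\ell^j\ll\big(\delta_j^{-R}(\Gamma_\ell:U)\big)^{\gamma(A)},\qquad\text{that is,}\qquad\ell^{j\theta}\delta_j\ll(\Gamma_\ell:U)^{\theta\gamma(A)} .
\]
If $\fix_k(u)=\ell^j$, then $j\le2gk$ and $\ell^j$ divides $\det(1-u)$. Therefore
\[
\Av_{u\in u_0U}\fix_k(u)^\theta\le\sum_{j=0}^{2gk}\ell^{j\theta}\delta_j\ll k\,(\Gamma_\ell:U)^{\theta\gamma(A)} .
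\]
By Proposition \ref{local}, $\theta$ is admissible over $K$. The bound for $\delta_L(n)$ follows from (\ref{triv}). \hfill$\Box$

\end{document}
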